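\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\en}{\epsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dets}{{\det}^{\star}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Energy correlations on a torus]{Critical Ising energy correlations on a torus\\ via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Izyurov, Kemppainen and Tuisku on the scaling limit of multi-point energy correlations of the critical Ising model on an arbitrary flat torus. From the Kac--Ward formula we derive an exact Pfaffian expression at fixed mesh size, in which the degenerate periodic sector enters through a perturbation of rank two. The limits of the matrix entries and of the weights of the sectors then come from one estimate on third differences in the momentum variable. The sum and the difference of the horizontal and vertical energy densities are obtained along the way.
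\end{abstract}

\maketitle

\section{Introduction}

The Ising model on a torus has been studied since the exact solutions of Onsager \cite{Ons} and Kaufman \cite{Kau}. Its partition function splits into four terms, or \emph{sectors}, according to whether a fermion is periodic or anti-periodic along each period. In the combinatorial method of Kac and Ward \cite{KW}, each term is the square root of a determinant. For graphs on surfaces with arbitrary edge weights, this was proved by Cimasoni \cite{Cim}.

At criticality, Ferdinand and Fisher \cite{FF} found the leading finite-size correction to the mean energy on rectangular tori. Di Francesco, Saleur and Zuber \cite{DSZ} predicted the multi-point correlations from conformal field theory, where correlations of odd order arise from the zero modes of the periodic sector. In the plane and on a cylinder, energy correlations have been analyzed by means of Pfaffians and the Fourier transform; see \cite{Hecht,BdT,GGM,AGG}. In planar domains, their limits were found by discrete complex analysis \cite{HS,Hon,CHI}.

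The problem on the torus was solved by Izyurov, Kemppainen and Tuisku \cite{IKT}, in two stages. They first compute the weights of the sectors and the averaged one-point function, using the Kac--Ward formula, the determinant asymptotics of Chinta, Jorgenson and Karlsson (see \cite{CJK}), and Kronecker's limit formula. They then construct s-holomorphic observables with any number of energy insertions, analyze their singularities, and prove convergence by compactness and induction on the number of points. The induction is needed because their approach provides no lattice propagator in the periodic sector. Bayraktaroglu and Izyurov \cite{BI} have since treated spin correlations, and they refer to \cite{IKT} for this degenerate case.

Here we deduce the theorem directly from the Kac--Ward formula. There are three steps.
\begin{enumerate}
\item We approach the critical point from the high-temperature side on a fixed graph. In the periodic sector, the zero of the partition function cancels a pole of rank two. What remains is a Pfaffian formula whose propagator is the usual Fourier sum with the zero momentum left out.
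\item We take third differences in the momentum, which makes all the sums absolutely convergent in the limit. Dominated convergence then gives both the propagators and the ratios of determinants.
\item For the propagator at coinciding points, we cancel the singularity by a rotation through a right angle and apply the maximum principle.
\end{enumerate}
Apart from the Kac--Ward formula, which is also the starting point of \cite{IKT}, we use only textbook analysis and the basic properties of theta and elliptic functions. No disorder variables, s-holomorphic functions, full-plane kernels or regularized determinants are needed.

Several ingredients are borrowed. The hidden antisymmetry of the Kac--Ward matrix and the resulting Pfaffian formula for planar energy correlations are explained by Chelkak, Cimasoni and Kassel \cite[Sections 1.3 and 1.5]{CCK}. Step (1) is a lattice version of the zero-mode mechanism of \cite{DSZ}; for one edge it corresponds to the differentiation in the temperature used in \cite{FF,IKT}. Summation by parts is a standard tool for Fourier sums. The limits of the determinant ratios are known, see \cite{FF,CJK,KSW,IKT}, and only our derivation of them differs.

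\section{Main results}

\subsection{Setup and notation}

We identify $\R^2$ with $\C$ and write $p\cdot z=\re(\bar pz)$. Let $\omega_1^\delta,\omega_2^\delta\in\delta\Z^2$ generate a lattice $\Lambda^\delta$ of rank two, and let $N$ be the number of vertices of $\T^\delta=\delta\Z^2/\Lambda^\delta$. In all limits, $\delta\to0$ and $\omega_j^\delta\to\omega_j\neq0$, where $\tau=\omega_2/\omega_1$ has positive imaginary part. Put $\Lambda=\Z\omega_1+\Z\omega_2$. The area of $\T=\C/\Lambda$ is
\[
|\T|=|\omega_1|^2\im\tau=\lim N\delta^2 .
\]

For $\sigma:\T^\delta\to\{\pm1\}$ and an edge $e=(vv')$, put $\sigma_e=\sigma_v\sigma_{v'}$. The critical Ising measure gives $\sigma$ a probability proportional to $\prod_e(1+\alpha\sigma_e)$, where $\alpha=\tanh\beta_c=\sqrt2-1$. The \emph{energy} of an edge is $\en_e=\sigma_e-1/\sqrt2$. We will use the identities
\begin{equation}\label{eq:alpha}
1-\alpha^2=2\alpha,\qquad 1+\alpha^2=2\sqrt2\,\alpha,\qquad \sigma_e-\alpha=\sqrt2\,(1+\alpha\sigma_e)\,\en_e .
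\end{equation}

The sectors are indexed by $\nu=\nu_1\nu_2\in\{00,01,10,11\}$. A function is \emph{$\nu$-periodic} if the shift by the $j$-th period multiplies it by $(-1)^{\nu_j}$. Let $\Delta^\nu$ be the Laplacian $\Delta f(v)=\sum_{v'\sim v}(f(v)-f(v'))$ on $\nu$-periodic functions on $\delta\Z^2$, and let $\dets\Delta^{00}$ be the product of the non-zero eigenvalues of $\Delta^{00}$. Define
\[
w^\nu=\frac{\sqrt{\det\Delta^\nu}}{\sum_{\mu\neq00}\sqrt{\det\Delta^\mu}}\quad(\nu\ne00),\qquad
w^{00}=\frac2N\cdot\frac{\sqrt{\dets\Delta^{00}}}{\sum_{\mu\neq00}\sqrt{\det\Delta^\mu}} .
\]

Theta functions are normalized as in \cite[Chapter 20]{DLMF}, and $\theta_j=\theta_j(0|\tau)$. We set
\begin{gather*}
\cZ^{01}=|\theta_2|,\qquad \cZ^{10}=|\theta_4|,\qquad \cZ^{11}=|\theta_3|,\qquad \cZ=\cZ^{01}+\cZ^{10}+\cZ^{11},\\
c_\T=\frac{|\theta_2\theta_3\theta_4|}{|\omega_1|\,\cZ}=\frac{(\im\tau)^{1/2}\,|\theta_2\theta_3\theta_4|}{|\T|^{1/2}\,\cZ}.
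\end{gather*}
For $\nu\ne00$, let $g^\nu$ be the $\nu$-periodic meromorphic function whose poles are simple and lie on $\Lambda$, with residue $1$ at the origin. Thus $g^{01},g^{10},g^{11}$ are the rescaled Jacobi functions denoted by $\mathrm{cs}_{\omega_1,\omega_2}$, $\mathrm{ns}_{\omega_1,\omega_2}$, $\mathrm{ds}_{\omega_1,\omega_2}$ in \cite{IKT}. The Maclaurin series \cite[\S22.10]{DLMF} give $g^\nu(z)=z^{-1}+\gamma^\nu z+O(z^3)$, where
\[
(\gamma^{01},\gamma^{10},\gamma^{11})=\frac{\pi^2}{6\omega_1^2}\,\big(\theta_2^4-2\theta_3^4,\ \theta_2^4+\theta_3^4,\ \theta_3^4-2\theta_2^4\big).
\]
We write $\zeta$ for the Weierstrass zeta function of $\Lambda$.

Given antisymmetric $k\times k$ matrices $X,Y$ and $s\in\C$, let $[X,Y;s]$ be the antisymmetric $2k\times2k$ matrix $L$ with
\[
L_{2n-1,2m-1}=X_{nm},\qquad L_{2n,2m}=Y_{nm},\qquad L_{2n-1,2m}=s\qquad(1\le n,m\le k).
\]
Put $U=[0,0;1]$. For any antisymmetric $2k\times2k$ matrix $L$, put $\Pf'L=\frac{d}{ds}\Pf(L+sU)|_{s=0}$.

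\subsection{Statements}

We begin with an identity at fixed mesh size.

\begin{thm}\label{thm:exact}
For distinct edges $e_1,\dots,e_k$ of $\T^\delta$,
\begin{equation}\label{eq:exact}
\E[\en_{e_1}\cdots\en_{e_k}]=\sum_{\nu\ne00}w^\nu\Pf A^\nu+w^{00}\Pf'A^{00},
\end{equation}
where the antisymmetric $2k\times2k$ matrices $A^\nu$ are given by \eqref{eq:G} and \eqref{eq:A} below.
\end{thm}

The case $k=1$ leads to the results of \cite{IKT} on the energy of a horizontal edge $H$ and a vertical edge $V$.

\begin{thm}\label{thm:one}
We have $\E\en_H+\E\en_V=2w^{00}=2c_\T\delta+o(\delta)$, and
\begin{equation}\label{eq:diff}
\E\en_H-\E\en_V=\frac{\sqrt2}{\pi}\,\delta^2\sum_{\nu\ne00}\frac{\cZ^\nu}{\cZ}\re\gamma^\nu+o(\delta^2).
\end{equation}
\end{thm}

In the notation of \cite[Theorem 3]{IKT}, formula \eqref{eq:diff} has the prefactor $\sqrt2\pi/6$, whereas the arXiv text has $\sqrt2\pi/24$. The two computations agree up to the last display of the proof given there, in which a factor $4$ is lost on substituting $K=\frac\pi2\theta_3^2$. This does not affect the main theorem, which we now state.

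\begin{thm}[{\cite[Theorem 5]{IKT}}]\label{thm:main}
Let $z_1,\dots,z_k\in\C$ be distinct modulo $\Lambda$, and let $e_1,\dots,e_k$ be edges of $\delta\Z^2$, each horizontal or vertical, with $e_n\to z_n$. If $k$ is even, then
\begin{equation}\label{eq:even}
\pi^k\delta^{-k}\,\E[\en_{e_1}\cdots\en_{e_k}]\longrightarrow\sum_{\nu\ne00}\frac{\cZ^\nu}{\cZ}\,\big|\Pf\big(g^\nu(z_n-z_m)\big)\big|^2 .
\end{equation}
If $k$ is odd, then
\begin{equation}\label{eq:odd}
\pi^k\delta^{-k}\,\E[\en_{e_1}\cdots\en_{e_k}]\longrightarrow\ii^k\Pf\,[X,\overline X;-\pi\ii c_\T],\qquad X=\big(\zeta(z_n-z_m)\big).
\end{equation}
The diagonal entries of these $k\times k$ matrices are understood to be zero.
\end{thm}

\section{The Kac--Ward operator and its Fourier transform}

We write $(v,d)$, with $d\in\{\pm1,\pm\ii\}$, for the oriented edge from $v$ to $v+\delta d$. Let $W^\nu$ be the space of $\nu$-periodic complex functions of oriented edges. The Kac--Ward operator acts on $W^\nu$ by
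\[
(Tf)(v,d)=\sum_{d'\ne-d}(d/d')^{1/2}f(v+\delta d,d'),
\]
with the principal branch of the square root. A function on the unoriented edges of $\T^\delta$ acts on $W^\nu$ by multiplication. The following is the only result on the Ising model that we quote.

\begin{thm}[\cite{Cim}; see {\cite[Proposition 2.1 and Theorem 2.2]{CDC}}]\label{thm:KW}
There are real polynomials $Z^\nu$ in the edge weights $\mathbf x=(x_e)$, with constant term $1$, such that $\det_{W^\nu}(I-\mathbf xT)=Z^\nu(\mathbf x)^2$ and
\begin{equation}\label{eq:KW}
2^{1-N}\sum_\sigma\prod_e(1+x_e\sigma_e)=Z^{01}(\mathbf x)+Z^{10}(\mathbf x)+Z^{11}(\mathbf x)-Z^{00}(\mathbf x).
\end{equation}
\end{thm}

The twisted matrices of \cite{CDC} are obtained by restricting $W^\nu$ to the edges that start in a fundamental domain. Their phases are conjugate to ours, which is immaterial because the determinants are real.

We now diagonalize the translations. Let
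\[
P^\nu_\delta=\{p\in\C:\ p\cdot\omega_j^\delta\in\pi\nu_j+2\pi\Z,\ j=1,2\},\qquad B^\nu_\delta=P^\nu_\delta\cap[-\pi/\delta,\pi/\delta)^2 .
\]
The $N$ functions $e^{\ii p\cdot v}$, $p\in B^\nu_\delta$, form an orthogonal eigenbasis of $\Delta^\nu$. The eigenvalues are $\lambda(\delta p)$, where
\[
\lambda(q)=4-2\cos q_1-2\cos q_2,\qquad q=q_1+\ii q_2 .
\]
On functions of the form $e^{\ii p\cdot v}u(d)$, the operator $T$ acts through the $4\times4$ matrix $\hat T(\delta p)$ given by
\[
(\hat T(q)u)(d)=e^{\ii q\cdot d}\sum_{d'\ne-d}(d/d')^{1/2}u(d').
\]
The function $u(d)=d^m$ is an eigenvector of $\hat T(0)$ with eigenvalue $1+2\cos(\frac{m\pi}2-\frac\pi4)$. That is,
\begin{equation}\label{eq:eig}
\hat T(0)=\alpha^{-1}\ \text{ on }\operatorname{span}(1,d),\qquad \hat T(0)=-\alpha\ \text{ on }\operatorname{span}(d^2,d^3).
\end{equation}

The principal minors of $\hat T(0)$ of sizes $1,3,4$ equal $1,-1,1$ respectively. Those of size $2$ equal $1$ for opposite directions and $0$ for perpendicular ones. If $\mathbf x$ equals $x$ on horizontal edges and $y$ on vertical edges, expansion in these minors shows that $\det(I-\mathbf x\hat T(q))$ is Onsager's polynomial
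\[
\chi(x,y;q)=(1+x^2)(1+y^2)-2x(1-y^2)\cos q_1-2y(1-x^2)\cos q_2 .
\]
In particular,
\begin{equation}\label{eq:chi}
\chi(x,x;q)=(1-2x-x^2)^2+x(1-x^2)\lambda(q),\qquad \chi(\alpha,\alpha;q)=2\alpha^2\lambda(q).
\end{equation}
The first expression is positive for $0\le x<\alpha$. Writing $Z^\nu(x)$ for the value at constant weights, we get by continuity from $x=0$ that
\begin{equation}\label{eq:Z}
Z^\nu(x)=\prod_{p\in B^\nu_\delta}\chi(x,x;\delta p)^{1/2},\qquad0\le x\le\alpha .
\end{equation}

For $q\notin2\pi\Z^2$, put
\[
\hat G(q)=-\tfrac1{\sqrt2}\,(\alpha+\hat T(q))(I-\alpha\hat T(q))^{-1}=\tfrac{1}{\sqrt2\,\alpha}\,I-2(I-\alpha\hat T(q))^{-1}.
\]
The \emph{propagator} $G^\nu$ is the operator on $W^\nu$ with kernel
\begin{equation}\label{eq:G}
G^\nu(v,d;v',d')=\frac1N\sum_{p\in B^\nu_\delta\setminus\{0\}}\hat G(\delta p)_{d,d'}\,e^{\ii p\cdot(v-v')}.
\end{equation}
The exclusion of $p=0$ matters only for $\nu=00$.

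\begin{lem}\label{lem:symbol}
The entries of $\lambda(q)\hat G(q)$ are trigonometric polynomials. Moreover,
\begin{gather}
\hat G(q)_{d,d'}=\frac{d}{\ii q}+\frac{\bar d'}{\ii\bar q}+O(1)\qquad\text{as }q\to0,\label{eq:pole}\\
\frac12\sum_{d=\pm1}\hat G(q)_{d,d}=-\frac12\sum_{d=\pm\ii}\hat G(q)_{d,d}=\sqrt2\,\frac{\cos q_2-\cos q_1}{\lambda(q)}.\label{eq:trace}
\end{gather}
\end{lem}

\begin{proof}
The first claim follows from Cramer's rule and \eqref{eq:chi}.

Write $I-\alpha\hat T(q)$ in blocks according to the orthogonal decomposition \eqref{eq:eig}. The off-diagonal blocks are $O(|q|)$, and the second diagonal block is $(1+\alpha^2)I+O(|q|)$. On $\operatorname{span}(1,d)$, the operator multiplies by
\[
1-e^{\ii q\cdot d}=-\tfrac\ii2(\bar qd+qd^3)+O(|q|^2).
\]
Up to $O(|q|^2)$, the first diagonal block therefore maps $1\mapsto-\frac\ii2\bar qd$ and $d\mapsto-\frac\ii2q$, and so does the Schur complement. Hence, up to $O(1)$, the matrix $(I-\alpha\hat T(q))^{-1}$ maps $1\mapsto2\ii d/q$ and $d\mapsto2\ii/\bar q$, and annihilates $d^2,d^3$. Its entries are thus $\frac\ii2(d/q+\bar d'/\bar q)+O(1)$, which is \eqref{eq:pole}.

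Let $\Pi_H$ be the coordinate projection onto $d=\pm1$. By \eqref{eq:alpha} and \eqref{eq:chi},
\begin{align*}
2\alpha^2\lambda\det(I+\sqrt2\,t\,\Pi_H\hat G)&=\det\big(I-\alpha\hat T-t\,\Pi_H(\alpha+\hat T)\big)
=(1-\alpha t)^2\chi\Big(\frac{\alpha+t}{1-\alpha t},\alpha;q\Big)\\
&=2\alpha^2\big(\lambda+4t(\cos q_2-\cos q_1)\big)+O(t^2).
\end{align*}
The coefficient of $t$ gives the horizontal sum in \eqref{eq:trace}. Exchanging the roles of $x$ and $y$ gives the vertical one.
\end{proof}

\section{Energy correlations at fixed mesh size}

On $W^\nu$, consider the bilinear form
\[
\Omega(f,f')=\frac12\sum_{(v,d)}\bar d\,f(v+\delta d,-d)\,f'(v,d).
\]
The summand is periodic, and the sum runs over the oriented edges of $\T^\delta$. Reversing the edges shows that $\Omega$ is antisymmetric. Since $\bar d\,(d/d')^{1/2}=(\bar d+\bar d')/|d+d'|$, we also have
\[
\Omega(f,Tf')=\frac12\sum_v\sum_{d\ne d'}\frac{\bar d'-\bar d}{|d'-d|}\,f(v,d)f'(v,d'),
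\]
which is again antisymmetric. Thus $\Omega(f,Tf')=\Omega(Tf,f')$. It follows that $\Omega(f,R(T)f')$ is antisymmetric for every rational function $R$ for which $R(T)$ is defined.

Fix lifts of $e_1,\dots,e_k$ to $\delta\Z^2$. Let $f_{2n-1}\in W^\nu$ equal $1$ on both orientations of $e_n$ and vanish outside the $\Lambda^\delta$-translates of $e_n$. Let $f_{2n}(v,d)=d\,f_{2n-1}(v,d)$. The matrix $J=(\Omega(f_a,f_b))$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The matrices in Theorem \ref{thm:exact} are
\begin{equation}\label{eq:A}
A^\nu_{ab}=\Omega(f_a,G^\nu f_b),\qquad1\le a,b\le2k .
\end{equation}
The number $\Omega(f_a,f)$ depends only on the values of $f$ on the marked edges. So $J^{-1}A^\nu$ is the matrix, in the basis $(f_a)$, of the compression of $G^\nu$ to these edges. The same holds for any other operator in place of $G^\nu$.

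We need three facts about Pfaffians.

\begin{lem}\label{lem:pf}
Let $L$ and $X$ be antisymmetric matrices of sizes $2k$ and $k$.
\begin{enumerate}
\item[(a)] $\Pf(L+sU)=\Pf L+s\Pf'L$, and $\Pf'$ is a homogeneous polynomial of degree $k-1$.
\item[(b)] If $k$ is even, then $\Pf\,[X,-\overline X;0]=|\Pf X|^2$ and $\Pf'[X,-\overline X;0]=0$.
\item[(c)] If $k$ is odd, then $\Pf\,[X,-\overline X;0]=0$, and $\Pf'[X,-\overline X;0]$ is unchanged when $X_{nm}$ is replaced by $X_{nm}+u_n-u_m$, for any $u\in\C^k$.
\end{enumerate}
\end{lem}

\begin{proof}
In the exterior algebra generated by $\psi_1,\dots,\psi_{2k}$, the number $\Pf L$ is the coefficient of $\psi_1\cdots\psi_{2k}$ in $e^{\ell}$, where $\ell=\frac12\sum L_{ab}\psi_a\psi_b$. The matrix $U$ corresponds to $\xi\eta$, with $\xi=\sum\psi_{2n-1}$ and $\eta=\sum\psi_{2n}$. As $e^{s\xi\eta}=1+s\xi\eta$, we obtain (a), and $\Pf'L$ is the top coefficient of $\xi\eta\,e^\ell$.

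For $L=[X,-\overline X;0]$, each monomial of $e^\ell$ contains an even number of generators with odd index. This gives both vanishing statements. For even $k$, the top coefficient of $e^\ell$ is $(-1)^{k(k-1)/2}\Pf X\Pf(-\overline X)=|\Pf X|^2$. Finally, the replacement in (c) adds to $\ell$ a multiple of $\xi$ and a multiple of $\eta$, and both are annihilated by $\xi\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Fix $0<x<\alpha$. On $W^\nu$, put $G_x=-\frac1{\sqrt2}(x+T)(I-xT)^{-1}$, and let $A^\nu_x$ be the antisymmetric matrix $(\Omega(f_a,G_xf_b))$. Let $t=(t_e)$ take a small value $t_n$ on $e_n$ and vanish on the unmarked edges. Choose the weights
\[
x_e=\frac{x+t_e}{1-xt_e},\qquad\text{so that}\qquad(1-xt_e)(1+x_e\sigma_e)=1+x\sigma_e+t_e(\sigma_e-x).
\]
Put $\Phi^\nu(t)=Z^\nu(\mathbf x)\prod_n(1-xt_n)$. Each edge has two orientations, so Theorem \ref{thm:KW} gives
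\[
\Phi^\nu(t)^2=\det\big(I-xT-t(x+T)\big)=Z^\nu(x)^2\det(I+\sqrt2\,tG_x).
\]
The last determinant involves only the compression of $G_x$ to the marked edges. There $t$ is the matrix $\operatorname{diag}(t_1,t_1,\dots,t_k,t_k)$, which commutes with $J$. Hence
\[
\det(I+\sqrt2\,tG_x)=\det(I+\sqrt2\,tJ^{-1}A^\nu_x)=\Big(t_1\cdots t_k\Pf\big(t^{-1}J+\sqrt2\,A^\nu_x\big)\Big)^2 .
\]
The expression being squared is a polynomial in $t_1,\dots,t_k$ with constant term $1$, so it equals $\Phi^\nu(t)/Z^\nu(x)$ near $t=0$. Its coefficient of $t_1\cdots t_k$ is $2^{k/2}\Pf A^\nu_x$. Multiplying \eqref{eq:KW} by $\prod_n(1-xt_n)$ and extracting this coefficient, we obtain
\begin{equation}\label{eq:offcrit}
2^{1-N}\sum_\sigma\prod_{n=1}^k\frac{\sigma_{e_n}-x}{\sqrt2}\prod_{e\text{ unmarked}}(1+x\sigma_e)
=\sum_{\nu\ne00}Z^\nu(x)\Pf A^\nu_x-Z^{00}(x)\Pf A^{00}_x .
\end{equation}

Now let $x\uparrow\alpha$. By \eqref{eq:chi} and \eqref{eq:Z}, we have $Z^{00}(\alpha)=0$ and $Z^\nu(\alpha)=(\sqrt2\alpha)^N\sqrt{\det\Delta^\nu}$. By \eqref{eq:alpha} and \eqref{eq:KW}, the left side of \eqref{eq:offcrit} tends to $\E[\en_{e_1}\cdots\en_{e_k}]\sum_{\nu\ne00}Z^\nu(\alpha)$. For $\nu\ne00$, we have $A^\nu_x\to A^\nu$.

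For $\nu=00$, the modes with $p\ne0$ converge as well, and \eqref{eq:eig} describes $p=0$. On the functions $d^2,d^3$, the eigenvalue of $G_x$ tends to $0$. On the functions $1,d$, it equals $-\kappa$, where
\[
\kappa=\frac{x+\alpha^{-1}}{\sqrt2\,(1-x/\alpha)}.
\]
Thus $G_x+\kappa\Pi\to G^{00}$, where $\Pi$ is the orthogonal projection of $W^{00}$ onto $\operatorname{span}(1,d)$. Since $\Pi f_{2m-1}=\frac1{2N}$ and $\Pi f_{2m}=\frac d{2N}$, we have $\Omega(f_a,\Pi f_b)=\frac1{2N}U_{ab}$. Consequently,
\[
\tilde A_x:=A^{00}_x+\tfrac{\kappa}{2N}U\longrightarrow A^{00}.
\]
In particular, all four matrices $A^\nu$ are antisymmetric.

The factor with $p=0$ in \eqref{eq:Z} is $1-2x-x^2=(1-x/\alpha)(1+\alpha x)$, and its product with $\kappa$ tends to $4\sqrt2\alpha$. By Lemma \ref{lem:pf}(a),
\[
-Z^{00}(x)\Pf A^{00}_x=-Z^{00}(x)\Pf\tilde A_x+\frac{\kappa Z^{00}(x)}{2N}\Pf'\tilde A_x
\longrightarrow\frac2N(\sqrt2\alpha)^N\sqrt{\dets\Delta^{00}}\,\Pf'A^{00}.
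\]
Dividing by $\sum_{\nu\ne00}Z^\nu(\alpha)$ gives \eqref{eq:exact}.
\end{proof}

The compression of $G^\nu$ to the single edge $e_n$ is $A^\nu_{2n-1,2n}$ times the identity. Computing its trace from \eqref{eq:G} and \eqref{eq:trace}, we find
\begin{equation}\label{eq:diag}
A^\nu_{2n-1,2n}=\pm\delta^2D^\nu_\delta(0),\qquad
D^\nu_\delta(z):=\frac{\sqrt2}{N\delta^2}\sum_{p\in B^\nu_\delta\setminus\{0\}}\frac{\cos\delta p_2-\cos\delta p_1}{\lambda(\delta p)}\,e^{\ii p\cdot z}.
\end{equation}
The sign is $+$ for a horizontal edge and $-$ for a vertical one.

\section{Scaling limits of the weights and of the propagators}

Define $P^\nu$ in the same way as $P^\nu_\delta$, with $\omega_j$ in place of $\omega^\delta_j$. Let $p\mapsto p_\delta$ be the $\R$-linear map determined by $p_\delta\cdot\omega_j^\delta=p\cdot\omega_j$. It carries $P^\nu$ onto $P^\nu_\delta$ and tends to the identity. Write $\nabla_hF(p)=F(p+h)-F(p)$.

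We consider pairs of functions of two kinds:
\begin{align}
F_\delta(p)&=\log\big(\delta^{-2}\lambda(\delta p)\big),& F(p)&=\log|p|^2;\label{eq:Flog}\\
F_\delta(p)&=\frac{\delta^{-r}Q(\delta p)}{\delta^{-2}\lambda(\delta p)},& F(p)&=\frac{Q_r(p)}{|p|^2}.\label{eq:Frat}
\end{align}
In \eqref{eq:Frat}, $r\in\{1,2\}$ and $Q$ is a trigonometric polynomial with $Q(q)=Q_r(q)+O(|q|^{r+1})$, where $Q_r$ is a homogeneous polynomial of degree $r$ in $q_1,q_2$. In both cases we set $F(0)=0$, and $F_\delta=0$ on $2\pi\delta^{-1}\Z^2$. Then $F_\delta$ is $2\pi\delta^{-1}\Z^2$-periodic.

\begin{lem}\label{lem:diff}
For every $\nu$ and $h\in\C$, the functions $p\mapsto\ind_{p_\delta\in B^\nu_\delta}\,\nabla^3_{h_\delta}F_\delta(p_\delta)$ converge to $\nabla_h^3F$ in $\ell^1(P^\nu)$.
\end{lem}

\begin{proof}
We have $F_\delta(p_\delta)\to F(p)$ for every $p\in\C$, so the convergence holds pointwise. On the disc $|p|\le5/\delta$, the following bounds hold uniformly in $\delta$. The function $\delta^{-2}\lambda(\delta p)$ is at least a positive constant times $|p|^2$, because $5<2\pi$. For $0\le j\le3$, its derivatives of order $j$ are $O(|p|^{2-j})$, and those of $\delta^{-r}Q(\delta p)$ are $O(|p|^{r-j})$. Therefore the third derivatives of $F_\delta$ are $O(|p|^{-3})$ in the annulus $1\le|p|\le5/\delta$.

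Since $\sqrt2\pi<5$, this annulus contains the segment $[p_\delta,p_\delta+3h_\delta]$ whenever $\delta$ is small, $p_\delta\in B^\nu_\delta$, and $|p|$ exceeds a constant. So our functions are uniformly $O(|p|^{-3})$ outside a fixed finite subset of $P^\nu$. Dominated convergence completes the proof.
\end{proof}

Taking for $h$ a half-period of the lattice $P^{00}$ gives the weights.

\begin{prop}\label{prop:weights}
We have $w^\nu\to\cZ^\nu/\cZ$ for $\nu\ne00$, and $\delta^{-1}w^{00}\to c_\T$.
\end{prop}

\begin{proof}
Use the pair \eqref{eq:Flog}, and fix $h\in P^\nu$ with $\nu\ne00$. The shifts by $0$ and $2h_\delta$ preserve $P^{00}_\delta$, while the shifts by $h_\delta$ and $3h_\delta$ carry it onto $P^\nu_\delta$. By the periodicity of $F_\delta$ and Lemma \ref{lem:diff},
\begin{equation}\label{eq:ratio}
4\log\frac{\det\Delta^\nu}{\delta^2\dets\Delta^{00}}
=4\sum_{B^\nu_\delta}F_\delta-4\sum_{B^{00}_\delta}F_\delta
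=\sum_{B^{00}_\delta}\nabla^3_{h_\delta}F_\delta\longrightarrow\Sigma:=\sum_{P^{00}}\nabla_h^3F .
\end{equation}

To evaluate $\Sigma$, note that $P^\nu=\rho\,\big(\frac{\nu_2+\nu_1\tau}2+\Z+\tau\Z\big)$ with $\rho=2\pi\ii\omega_1/|\T|$. Put
\[
\Theta(s)=|\theta_1(\pi u|\tau)|\,e^{-\pi(\im u)^2/\im\tau},\qquad u=s/\rho .
\]
The translation formulas for $\theta_1$ and Jacobi's identity $\theta_1'(0|\tau)=\theta_2\theta_3\theta_4$ \cite[\S\S20.2, 20.4]{DLMF} show that $\Theta$ is $P^{00}$-periodic, and that
\[
\Theta(h)=\cZ^\nu,\qquad\Theta(s)\sim\pi|\theta_2\theta_3\theta_4|\,|s/\rho|\quad\text{as }s\to0 .
\]
The function $\theta_1(\pi s/\rho\,|\tau)$ is entire of order two, with simple zeros exactly on $P^{00}$. Hadamard's factorization gives
\[
2\log\Theta(s)=\sum_{p\in P^{00}}\big(\log|s+p|^2+R_p(s)\big),
\]
where the $R_p$ are polynomials of degree at most two in $\re s,\im s$. They are annihilated by $\nabla^3_h$. Thus, for small $s\ne0$,
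\[
8\log\frac{\Theta(s+h)}{\Theta(s)}=\sum_{p\in P^{00}}\nabla_h^3F(s+p).
\]
On the right, $\log|s|^2$ occurs with coefficient $-1$ for $p=0$ and $-3$ for $p=-2h$. Everything else is continuous at $s=0$, and the tail terms are uniformly $O(|p|^{-3})$. So the right side equals $\Sigma-8\log|s|+o(1)$ as $s\to0$. Together with \eqref{eq:ratio}, this gives
\[
\frac{\sqrt{\det\Delta^\nu}}{\delta\sqrt{\dets\Delta^{00}}}\longrightarrow e^{\Sigma/8}
=\frac{|\rho|\,\cZ^\nu}{\pi|\theta_2\theta_3\theta_4|}=\frac{2}{|\T|\,c_\T}\cdot\frac{\cZ^\nu}{\cZ}.
\]
Both claims follow, since $N\delta^2\to|\T|$.
\end{proof}

Taking for $h$ a full period gives the Fourier sums.

\begin{lem}\label{lem:fourier}
For a pair \eqref{eq:Frat}, define a function on $\delta\Z^2$ and a distribution on $\C$ by
\[
S_\delta(z)=\frac1{N\delta^2}\sum_{p\in B^\nu_\delta}F_\delta(p)e^{\ii p\cdot z},\qquad
S(z)=\frac1{|\T|}\sum_{p\in P^\nu}F(p)e^{\ii p\cdot z}.
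\]
Then $S$ is continuous on $\C\setminus\Lambda$, and $S_\delta\to S$ uniformly on compact subsets of $\C\setminus\Lambda$.
\end{lem}

\begin{proof}
For $h\in P^{00}$, shifting the summation variable gives
\[
(e^{-\ii h_\delta\cdot z}-1)^3S_\delta(z)=\frac1{N\delta^2}\sum_{p\in B^\nu_\delta}\nabla^3_{h_\delta}F_\delta(p)\,e^{\ii p\cdot z}.
\]
By Lemma \ref{lem:diff}, the right side converges uniformly on bounded sets to the continuous function $|\T|^{-1}\sum_{P^\nu}\nabla^3_hF(p)e^{\ii p\cdot z}$. As a distribution, this function equals $(e^{-\ii h\cdot z}-1)^3S$. Near any point outside $\Lambda$, we can choose $h$ so that $e^{-\ii h\cdot z}\ne1$, and divide.
\end{proof}

To identify the limits, consider the odd $\nu$-periodic distribution
\begin{equation}\label{eq:g}
g(z)=\frac{2\pi}{|\T|}\sum_{p\in P^\nu\setminus\{0\}}\frac{e^{\ii p\cdot z}}{\ii p}.
\end{equation}
Since $\bar\partial e^{\ii p\cdot z}=\frac{\ii p}2e^{\ii p\cdot z}$, Poisson summation shows that $\bar\partial g+\frac\pi{|\T|}\ind_{\nu=00}$ is the $\nu$-periodic sum of point masses on $\Lambda$ with mass $\pi$ at the origin. Recall that $\bar\partial(1/z)$ is the point mass $\pi$ at the origin.

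If $\nu\ne00$, then $g-g^\nu$ is entire by Weyl's lemma. It is also $\nu$-periodic, so $g=g^\nu$ by Liouville's theorem. If $\nu=00$, we take \eqref{eq:g} as the definition of $g^{00}$. Then $g^{00}+\pi\bar z/|\T|-\zeta$ is entire and odd, with doubly periodic derivative. Hence
\begin{equation}\label{eq:g00}
g^{00}(z)=\zeta(z)+\gamma^{00}z-\pi\bar z/|\T|
\end{equation}
for a constant $\gamma^{00}$ whose value we do not need. In all four sectors, $\partial g^\nu$ is holomorphic outside $\Lambda$, and
\begin{equation}\label{eq:dg}
\partial g^\nu(z)=-z^{-2}+\gamma^\nu+O(z^2)\qquad\text{as }z\to0 .
\end{equation}

We can now treat the entries \eqref{eq:diag}.

\begin{lem}\label{lem:diag}
For each $\nu$, we have $D^\nu_\delta(0)\to\frac1{\sqrt2\pi}\re\gamma^\nu$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:fourier} with $Q(q)=\sqrt2(\cos q_2-\cos q_1)$ and $r=2$, so that $F(p)=\frac1{2\sqrt2}(\bar p/p+p/\bar p)$. Comparison with \eqref{eq:g} shows that $D^\nu_\delta\to\frac1{\sqrt2\pi}\re\partial g^\nu$ locally uniformly outside $\Lambda$. The function $D^\nu_\delta$ is real, by the symmetry $p\mapsto-p$.

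Choose $R>0$ such that $0$ is the only point of $\Lambda$ in the disc $|z|\le3R$. For small $\delta$ and $|z|\le2R$,
\[
\Delta D^\nu_\delta(z)=\frac{\sqrt2}{N\delta^2}\sum_{p\in B^\nu_\delta}(\cos\delta p_2-\cos\delta p_1)e^{\ii p\cdot z}
=\frac{\ind_{z=\pm\ii\delta}-\ind_{z=\pm\delta}}{\sqrt2\,\delta^2}.
\]
This changes sign under $z\mapsto\ii z$. Thus $u_\delta(z)=D^\nu_\delta(z)+D^\nu_\delta(\ii z)$ is discrete harmonic in $|z|\le2R$. Near the circle $|z|=R$, it converges uniformly to
\[
u(z)=\tfrac1{\sqrt2\pi}\re\big((\partial g^\nu)(z)+(\partial g^\nu)(\ii z)\big).
\]
By \eqref{eq:dg}, $u$ extends harmonically to $|z|<3R$, with $u(0)=\frac{2}{\sqrt2\pi}\re\gamma^\nu$. Taylor's formula gives $\Delta u=O(\delta^4)$ on $|z|\le2R$. Hence both functions $\pm(u_\delta-u)+\delta|z|^2$ are discrete subharmonic there for small $\delta$. The maximum principle in $|z|\le R$ yields $2D^\nu_\delta(0)=u_\delta(0)\to u(0)$.
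\end{proof}

\begin{prop}\label{prop:A}
In the setting of Theorem \ref{thm:main}, let $X^\nu=(g^\nu(z_n-z_m))$, with zero diagonal. Then, in all four sectors,
\[
\pi\delta^{-1}A^\nu\longrightarrow L^\nu:=[X^\nu,-\overline{X^\nu};0].
\]
\end{prop}

\begin{proof}
The diagonal $2\times2$ blocks of $A^\nu$ are $O(\delta^2)$, by \eqref{eq:diag} and Lemma \ref{lem:diag}. For the other blocks, apply Lemma \ref{lem:fourier} with $Q=\lambda\hat G_{d,d'}$ and $r=1$, as Lemma \ref{lem:symbol} permits. By \eqref{eq:pole} and \eqref{eq:g},
\[
\pi\delta^{-1}G^\nu(v,d;v',d')\longrightarrow\tfrac12\big(d\,g^\nu(z)+\bar d'\,\overline{g^\nu(z)}\big)\qquad\text{as }v-v'\to z\notin\Lambda .
\]
Sum over the two orientations $(v',d')$ of $e_m$, first with weight $1$ and then with weight $d'$. On the edge $e_n$, $n\ne m$, we get
\[
\pi\delta^{-1}G^\nu f_{2m-1}=X^\nu_{nm}f_{2n}+o(1),\qquad
\pi\delta^{-1}G^\nu f_{2m}=\overline{X^\nu_{nm}}\,f_{2n-1}+o(1).
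\]
It remains to substitute this into \eqref{eq:A} and use $\Omega(f_a,f_b)=J_{ab}$.
\end{proof}

\section{Proofs of Theorem \ref{thm:one} and Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:one}]
For $k=1$, we have $\Pf'\equiv1$. So \eqref{eq:exact} and \eqref{eq:diag} give
\[
\E\en_e=w^{00}\pm\delta^2\sum_{\nu\ne00}w^\nu D^\nu_\delta(0),
\]
with $+$ for $e=H$ and $-$ for $e=V$. Now apply Proposition \ref{prop:weights} and Lemma \ref{lem:diag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The polynomials $\Pf$ and $\Pf'$ are homogeneous of degrees $k$ and $k-1$. Therefore Theorem \ref{thm:exact} and Propositions \ref{prop:weights} and \ref{prop:A} give
\[
\pi^k\delta^{-k}\,\E[\en_{e_1}\cdots\en_{e_k}]\longrightarrow\sum_{\nu\ne00}\frac{\cZ^\nu}{\cZ}\Pf L^\nu+\pi c_\T\Pf'L^{00}.
\]
For even $k$, this is \eqref{eq:even} by Lemma \ref{lem:pf}(b).

For odd $k$, only the last term survives, by Lemma \ref{lem:pf}(c). By \eqref{eq:g00}, the function $g^{00}-\zeta$ is $\R$-linear, so $X^{00}_{nm}-X_{nm}$ has the form $u_n-u_m$. By parts (c) and (a) of the same lemma, the limit equals
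\[
\pi c_\T\Pf'[X,-\overline X;0]=\Pf\,[X,-\overline X;\pi c_\T].
\]
The last matrix arises from $[X,\overline X;-\pi\ii c_\T]$ on multiplying each even row and each even column by $\ii$. This operation multiplies the Pfaffian by $\ii^k$, and \eqref{eq:odd} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} G. Antinucci, A. Giuliani and R. L. Greenblatt, \emph{Energy correlations of non-integrable Ising models: the scaling limit in the cylinder}, arXiv:2006.04458.

\bibitem{BI} B. Bayraktaroglu and K. Izyurov, \emph{Critical Ising correlations on a torus}, arXiv:2506.11324.

\bibitem{BdT} C. Boutillier and B. de Tili\`ere, \emph{The critical $Z$-invariant Ising model via dimers: the periodic case}, Probab. Theory Related Fields 147 (2010).

\bibitem{CCK} D. Chelkak, D. Cimasoni and A. Kassel, \emph{Revisiting the combinatorics of the 2D Ising model}, Ann. Inst. Henri Poincar\'e D 4 (2017); arXiv:1507.08242.

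\bibitem{CHI} D. Chelkak, C. Hongler and K. Izyurov, \emph{Correlations of primary fields in the critical Ising model}, arXiv:2103.10263.

\bibitem{CJK} G. Chinta, J. Jorgenson and A. Karlsson, \emph{Zeta functions, heat kernels and spectral asymptotics on degenerating families of discrete tori}, Nagoya Math. J. 198 (2010); arXiv:0806.2014.

\bibitem{Cim} D. Cimasoni, \emph{A generalized Kac--Ward formula}, J. Stat. Mech. (2010), P07023; arXiv:1004.3158.

\bibitem{CDC} D. Cimasoni and H. Duminil-Copin, \emph{The critical temperature for the Ising model on planar doubly periodic graphs}, Electron. J. Probab. 18 (2013). Numbering follows arXiv:1209.0951.

\bibitem{DSZ} P. Di Francesco, H. Saleur and J.-B. Zuber, \emph{Critical Ising correlation functions in the plane and on the torus}, Nuclear Phys. B 290 (1987), 527--581.

\bibitem{FF} A. E. Ferdinand and M. E. Fisher, \emph{Bounded and inhomogeneous Ising models. I. Specific-heat anomaly of a finite lattice}, Phys. Rev. 185 (1969), 832--846.

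\bibitem{GGM} A. Giuliani, R. L. Greenblatt and V. Mastropietro, \emph{The scaling limit of the energy correlations in non integrable Ising models}, J. Math. Phys. 53 (2012); arXiv:1204.4040.

\bibitem{Hecht} R. Hecht, \emph{Correlation functions for the two-dimensional Ising model}, Phys. Rev. 158 (1967).

\bibitem{Hon} C. Hongler, \emph{Conformal invariance of Ising model correlations}, Ph.D. thesis, Universit\'e de Gen\`eve, 2010.

\bibitem{HS} C. Hongler and S. Smirnov, \emph{The energy density in the planar Ising model}, Acta Math. 211 (2013), 191--225.

\bibitem{IKT} K. Izyurov, A. Kemppainen and P. Tuisku, \emph{Energy correlations in the critical Ising model on a torus}, Ann. Appl. Probab. 34 (2024), 1699--1729. Numbering and quoted formulas follow arXiv:2104.01084.

\bibitem{KW} M. Kac and J. C. Ward, \emph{A combinatorial solution of the two-dimensional Ising model}, Phys. Rev. 88 (1952), 1332--1337.

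\bibitem{Kau} B. Kaufman, \emph{Crystal statistics. II. Partition function evaluated by spinor analysis}, Phys. Rev. 76 (1949), 1232--1243.

\bibitem{KSW} R. W. Kenyon, N. Sun and D. B. Wilson, \emph{On the asymptotics of dimers on tori}, Probab. Theory Related Fields 166 (2016); arXiv:1310.2603.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapters 20, 22 and 23.

\bibitem{Ons} L. Onsager, \emph{Crystal statistics. I. A two-dimensional model with an order-disorder transition}, Phys. Rev. 65 (1944), 117--149.

\end{thebibliography}

\end{document}
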